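\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,enumitem}
\allowdisplaybreaks
\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}^d}
\newcommand{\I}{{\mathbb I}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\K}{{\mathcal K}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Inviscid multi-fluid flows with a common pressure]{Global weak solutions
and the strong-drag limit for inviscid multi-fluid flows with a common pressure}
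\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The inviscid compressible multi-fluid model with one velocity per phase and a
common pressure is analyzed on the torus in dimension $d\ge 2$. This system is
neither conservative nor hyperbolic. For polytropic phases with different pressure
laws, all smooth initial data with positive volume fractions are shown to admit an
energy-conserving weak solution on any finite time interval. The pressure is of
class $C^1$, so the nonconservative products have their classical meaning. Apart
from an explicit class of data, there are infinitely many solutions in which the
phases separate instantly. They can be chosen either to be bounded or to satisfy the
local energy equality, and they solve the model for every drag coefficient. As a
consequence, admissible weak solutions need not converge to the smooth one-velocity
flow in the strong-drag limit, and weak-strong uniqueness fails for the one-velocity
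model. Arbitrarily small partial pressures restore the convergence.
\end{abstract}

\maketitle

\section{Introduction}

Flows of immiscible fluids, such as steam and water in a reactor or oil and gas in a
pipeline, are usually computed from averaged equations, in which each phase fills a
fraction of the volume and has its own velocity \cite{DrPa99,IsHi06}. In the basic
closure, the phases share one pressure and exchange momentum through drag. The
resulting system has complex characteristics, and the solvability of its Cauchy
problem has remained open. In this paper, we construct admissible weak solutions for
large smooth data and investigate whether a strong drag makes them follow the
one-velocity model.

The equations for $n$ phases on the torus $\T=(\R/{\mathbb Z})^d$ read
\begin{align}
  \pa_t(\alpha_i\rho_i)+\diver(\alpha_i\rho_iu_i) &= 0, \label{1.mass}\\
  \pa_t(\alpha_i\rho_iu_i)+\diver(\alpha_i\rho_iu_i\otimes u_i)+\alpha_i\na p
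  &= -\frac1\eps\sum_{j=1}^nb_{ij}\alpha_i\alpha_j(u_i-u_j), \label{1.mom}\\
  \sum_{i=1}^n\alpha_i=1,\qquad p &= A_i\rho_i^{\gamma_i}, \label{1.clos}
\end{align}
where $i=1,\ldots,n$, with initial data $(\alpha_i^0,u_i^0,p^0)$. Here, $\alpha_i\ge0$
are the volume fractions, $\rho_i=\rho_i(p)$ the material densities, $u_i$ the
velocities, and $p$ the pressure. The drag coefficients satisfy $b_{ij}=b_{ji}\ge0$,
and $\eps>0$ is a relaxation time. For $n=2$, this is the standard four-equation
two-fluid model. By \eqref{1.clos}, the pressure is a function $P(r)$ of the partial
densities $r_i=\alpha_i\rho_i$. Formally, the velocities coincide as $\eps\to0$, which
gives the one-velocity model
\begin{equation}\label{1.hom}
  \pa_tr_i+\diver(r_iu)=0,\quad
  \pa_t(\rho u)+\diver(\rho u\otimes u)+\na P(r)=0,\quad \rho=\sum_{i=1}^nr_i.
\end{equation}

We first recall what is known. For $n=2$, two characteristic speeds of
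\eqref{1.mass}-\eqref{1.clos} in a given direction are complex whenever the component
of $u_1-u_2$ in that direction is small and nonzero \cite{StWe84}. Drag stabilizes
computations on coarse meshes \cite{Ste79}, but it does not change the principal part.
We refer to \cite{BeGh21,BDGGH18} for discussions of the well-posedness question.
Keyfitz, Sanders, and Sever \cite{KSS03} solved Riemann problems for the
one-dimensional incompressible model by means of singular shocks, and Colombeau
\cite{Col19} studied approximate solutions of the model with energy equations.
Existence theorems for general classes of data rely on higher-order terms. Global weak
solutions are known with viscosity and capillarity \cite{BDGG10} and with viscosity in
one dimension \cite{BHL12}, and global classical solutions of the viscous model are
known near equilibrium \cite{WYZ22}.

The one-velocity model \eqref{1.hom} is symmetrizable and has local smooth solutions
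\cite{LiZa21,RuTr19}. Using the convex integration method of De Lellis and
Sz\'ekelyhidi \cite{DeSz09,DeSz10}, Li and Zatorska \cite{LiZa21} constructed infinitely
many weak solutions to \eqref{1.hom} for smooth data. Their energy jumps upward at
$t=0$; energy-conserving solutions were obtained for piecewise constant densities and
specially chosen velocities. This is the work closest to ours. Weak-strong uniqueness
for the viscous version of \eqref{1.hom} is studied in \cite{LLPZ26}. Convex integration
has also produced solutions in which two initially separated incompressible fluids mix
\cite{GKS21} and, recently, admissible solutions to the incompressible Euler equations
for all $L^2$ data \cite{DeWi26}. For mixtures in which each component has its own
pressure, the high-friction limit of weak solutions was justified in \cite{HJT19}.
We are not aware of an existence result for \eqref{1.mass}-\eqref{1.clos} with general
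smooth data, even locally in time.

Suppose that $d\ge2$, that the pressure laws are not all the same, and that the initial
data are smooth with $\alpha_i^0>0$ and $p^0>0$. Our results are the following.

\begin{enumerate}[label=\arabic*.]
\item For every $T>0$, there is an energy-conserving weak solution on $[0,T]$ with
$p\in C^1([0,T]\times\T)$. Unless the data describe a force-free flow, there are
infinitely many such solutions with $\alpha_i\in\{0,1\}$ almost everywhere. They do not
depend on the drag. They can be chosen either to be bounded or to satisfy the local
energy equality (Theorem \ref{thm.ex}).

\item If the initial velocities coincide and $p^0$ is not constant, these solutions do
not converge, even weakly, to the smooth solution to \eqref{1.hom} as $\eps\to0$.
Moreover, this smooth solution is not unique among the bounded energy-conserving weak
solutions to \eqref{1.hom} (Theorem \ref{thm.fail}).

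\item If partial pressures $\sigma r_i^2$ are added, where $\sigma>0$ is arbitrary, the
strong-drag limit holds for all admissible weak solutions (Theorem \ref{thm.conv}).
\end{enumerate}

Convex integration needs a reserve of energy that is available immediately after
$t=0$, and smooth data provide none. We create it from the relative motion of the
phases. To this end, we add an artificial interphase force, which vanishes at $t=0$ and
dissipates some energy, and we store this energy in a Reynolds stress. The force is then
removed by pressure oscillations that are correlated with oscillations of the volume
fractions. The main point is that the wave vectors are almost orthogonal to the relative
velocity. If the angle of deviation is $\theta$, the waves consume a Reynolds stress of
order $\theta^2$, and they cancel a force $F$ by a pressure gradient of order
$|F|/\theta$. We arrange that $\theta\sim t^k$ and $F=O(t^{k+1})$, so the pressure stays
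$C^1$ up to $t=0$. A second difficulty is that $P$ is in general not convex, so averaging
an approximate solution does not give a nonnegative Reynolds stress. We deal with this
by a small feedback stress, which keeps the mass fractions Lipschitz continuous.

Section \ref{sec.prep} contains the definitions and a lemma on plane waves.
Subsolutions are constructed in section \ref{sec.sub}, and they are turned into
solutions in section \ref{sec.ex}. The strong-drag limit is the subject of section
\ref{sec.lim}.


\section{Preparations}\label{sec.prep}

We fix $T>0$ and impose the following assumptions:
\begin{enumerate}[label=\bf (A\arabic*)]
\item\label{A1} $d\ge2$, $n\ge2$, $A_i>0$, $\gamma_i>1$, and the pairs $(A_i,\gamma_i)$
are not all equal.
\item\label{A2} $\alpha_i^0$, $u_i^0$, $p^0$ are smooth on $\T$, with $\alpha_i^0>0$,
$\sum_i\alpha_i^0=1$, and $p^0>0$.
\end{enumerate}
We set $r_i^0=\alpha_i^0\rho_i(p^0)$ and $m_i^0=r_i^0u_i^0$. Smooth means $C^\infty$, and
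integrals without a domain are taken over $\T$. The operator $\Delta^{-1}$ acts on the
mean-free part of a function. We use the antidivergence of \cite{DeSz13},
$$
  \RR f=\na w+(\na w)^\top-\frac{d-2}{d-1}\na^2\Delta^{-1}\diver w
  -\frac{\diver w}{d-1}\,\I,\quad w=\Delta^{-1}f.
$$
The matrix $\RR f$ is symmetric and trace-free, and $\diver\RR f=f-\int f\,dx$. Both
$\RR$ and $\na\Delta^{-1}$ are convolutions with kernels in $L^1(\T)$.

\subsection{Pressure and internal energy}

For $r\in[0,\infty)^n\setminus\{0\}$, let $P(r)$ be the unique $p>0$ with
$\sum_ir_i/\rho_i(p)=1$, and let $\alpha_i=r_i/\rho_i(P(r))$. The enthalpies
$h_i(p)=\gamma_ip/((\gamma_i-1)\rho_i(p))$ satisfy $h_i'=1/\rho_i$. The internal energy is
$$
  H(r)=\sum_{i=1}^n\frac{\alpha_iP(r)}{\gamma_i-1}=\sum_{i=1}^nr_ih_i(P(r))-P(r).
$$
We set $P(0)=H(0)=0$ and write $f(r|\bar r)=f(r)-f(\bar r)-\na f(\bar r)\cdot(r-\bar r)$.

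\begin{lemma}[Properties of $P$ and $H$]\label{lem.PH}
The functions $P$ and $H$ are smooth on $(0,\infty)^n$, with $\pa H/\pa r_i=h_i(P)$ and
$P\le CH$. The function $P$ is Lipschitz continuous on bounded sets and convex along
rays from the origin. There is $c>0$ such that
\begin{equation}\label{2.coer}
  H(r|\bar r)\ge c\big(\sqrt{P(r)}-\sqrt{P(\bar r)}\big)^2\quad
  \mbox{for }r\in[0,\infty)^n,\ \bar r\in(0,\infty)^n.
\end{equation}
In particular, $H$ is convex.
\end{lemma}

\begin{proof}
The implicit function theorem gives
$\pa P/\pa r_i=P/(\rho_i(P)\sum_j\alpha_j/\gamma_j)\le CP^{1-1/\gamma_i}$. The formula for
$\pa H/\pa r_i$ follows from $\sum_jr_jh_j'(P)=1$, and $P\le CH$ is clear. For
$y\in(0,\infty)^n$, the inverse of $s\mapsto P(sy)$ is
$p\mapsto(\sum_iy_i/\rho_i(p))^{-1}$. Up to a constant factor, this is a weighted
harmonic mean of concave increasing functions. Hence, it is concave and increasing, and
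$s\mapsto P(sy)$ is convex. Finally, with $p=P(r)$ and $\bar p=P(\bar r)$,
$$
  H(r|\bar r)=H(r)-\sum_{i=1}^nr_ih_i(\bar p)+\bar p
  =\sum_{i=1}^n\frac{\alpha_i\gamma_i}{\gamma_i-1}
  \bigg(\frac{p}{\gamma_i}+\Big(1-\frac1{\gamma_i}\Big)\bar p
  -p^{1/\gamma_i}\bar p^{\,1-1/\gamma_i}\bigg).
$$
The last bracket, divided by $(\sqrt p-\sqrt{\bar p})^2$, is a positive function of
$p/\bar p$ with positive limits at $0$, $1$, and $\infty$. This proves \eqref{2.coer}.
\end{proof}

\subsection{Weak solutions and subsolutions}

The total energy is
$$
  E(t)=\int\bigg(\frac12\sum_{i=1}^nr_i|u_i|^2+H(r)\bigg)(t)dx,
$$
and $E_0$ denotes the energy of the initial data.

\begin{definition}[Weak solutions]
A {\em weak solution} consists of measurable functions $\alpha_i\ge0$ and $u_i$ and a
positive function $p\in C^1([0,T]\times\T)$ with $p(0)=p^0$, such that
$E\in L^\infty(0,T)$, \eqref{1.clos} holds, and \eqref{1.mass}-\eqref{1.mom} hold with the
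initial data $(r_i^0,m_i^0)$ when tested with functions in $C_0^\infty([0,T)\times\T)$.
It is {\em admissible} if for a.e.\ $t$,
\begin{equation}\label{2.adm}
  E(t)+\frac1{2\eps}\int_0^t\int\sum_{i,j=1}^nb_{ij}\alpha_i\alpha_j|u_i-u_j|^2dxds\le E_0,
\end{equation}
and it is {\em segregated} if $\alpha_i\in\{0,1\}$ a.e.\ in $(0,T)\times\T$ for all $i$.
\end{definition}

For a segregated solution, the drag vanishes, and $\alpha_iu_i=\alpha_iu$ with
$u=\sum_j\alpha_ju_j$.

The equations are linear in $\alpha_i\Psi(u_i)$ when $p$ is given, where
$$
  \Psi(u)=\big(1,\ u,\ u\otimes u,\ \tfrac12|u|^2u\big).
$$
Therefore, we consider states $z=(z_1,\ldots,z_n)$ with $z_i=(\alpha_i,v_i,S_i,K_i)$,
where $\alpha_i\in\R$, $v_i,K_i\in\R^d$, the matrix $S_i\in\R^{d\times d}$ is symmetric,
and $\sum_i\alpha_i=1$. As in \cite{GeKo22}, the cubic variable $K_i$ serves to prescribe
the local energy balance. Topological notions refer to this affine space. Let $\Z$ be the
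open convex set of states for which all matrices
$$
  \M_i(z)=\begin{pmatrix}\alpha_i & v_i^\top\\ v_i & S_i\end{pmatrix}
$$
are positive definite. Each $z\in\Z$ can be written uniquely as
$z_i=\zeta(\alpha_i,u_i,R_i,q_i)$ with $\alpha_i>0$, $R_i>0$, and $u_i,q_i\in\R^d$, where
\begin{equation}\label{2.zeta}
  \zeta(\alpha,u,R,q)=\alpha\Psi(u)+\big(0,\ 0,\ R,\ \tfrac12(\tr R)u+Ru+q\big).
\end{equation}
To a pair $(p,z)$ we associate, with $\rho_i=\rho_i(p)$ and $h_i=h_i(p)$,
\begin{equation}\label{2.var}
\begin{gathered}
  r_i=\rho_i\alpha_i,\quad m_i=\rho_iv_i,\quad \Pi_i=\rho_iS_i,\\
  e=\frac12\sum_{i=1}^n\tr\Pi_i+H(r),\quad Q=\sum_{i=1}^n\rho_i(K_i+h_iv_i).
\end{gathered}
\end{equation}
Then $p=P(r)$, and all these quantities are affine in $z$ for fixed $p$.

\begin{definition}[Subsolutions]
Let $F=(F_1,\ldots,F_n)$ be bounded. A {\em subsolution with force $F$} is a pair $(p,z)$
that is smooth on $(0,T]\times\T$, such that $z\in\Z$ there, $p\in C^1([0,T]\times\T)$ is
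positive, $p(0)=p^0$, the equations
\begin{equation}\label{2.sub}
  \pa_tr_i+\diver m_i=0,\qquad \pa_tm_i+\diver\Pi_i+\alpha_i\na p=F_i
\end{equation}
hold weakly with the initial data $(r_i^0,m_i^0)$, and $\int e\,dx=E_0$ for $0<t\le T$.
Its {\em energy defect} is $\D=\pa_te+\diver Q$.
\end{definition}

\subsection{Localized plane waves}

The wave cone $\Lambda$ consists of all $W=(\alpha_i',v_i',S_i',K_i')_{i=1,\ldots,n}$ with
$\sum_i\alpha_i'=0$ for which there are $\tau\in\R$ and $\xi\in\R^d\setminus\{0\}$ such
that for all $i$,
\begin{equation}\label{2.cone}
  \tau\alpha_i'+\xi\cdot v_i'=0,\quad \tau v_i'+S_i'\xi=0,\quad
  \frac\tau2\tr S_i'+\xi\cdot K_i'=0.
\end{equation}
Observe that $\Psi(u)$ satisfies the three relations \eqref{2.cone} if
$\tau+\xi\cdot u=0$.

Let $B$ be a closed cube in $(0,\infty)\times\T$ with side less than one and time interval
$[t_1,t_2]$. A {\em profile} is a smooth function $g(t,x,s)$, defined for $t\le T$, that is
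$2\pi$-periodic in $s$ and vanishes for $(t,x)\notin B$. We write $\langle g\rangle$ for
its mean in $s$ and, in coordinates on $B$,
$$
  [g](t,x)=g\big(t,x,\lambda(\tau t+\xi\cdot x)\big).
$$

\begin{lemma}[Plane waves]\label{lem.wave}
Let $(p,z)$ be a subsolution with force $F$, let $W\in\Lambda$ with $(\tau,\xi)$ as in
\eqref{2.cone}, and let $a$, $\beta$ be profiles such that
$$
  \langle a\rangle=\langle\beta\rangle=\langle a\beta\rangle=0,\qquad
  z(t,x)+a(t,x,s)W\in\Z\quad\mbox{for all }t,x,s.
$$
Then, for large $\lambda$, there is a subsolution $(p^\lambda,z^\lambda)$ with force
$F_i+\alpha_i'\langle a\pa_s\beta\rangle\xi$ and with the same energy defect as $(p,z)$,
such that, as $\lambda\to\infty$,
\begin{equation}\label{2.err}
  z^\lambda-z-[a]W\to0\ \mbox{ uniformly},\qquad
  p^\lambda-p-\lambda^{-1}[\beta]\to0\ \mbox{ in }C^1.
\end{equation}
It equals $(p,z)$ for $t\le t_1$. For $t\ge t_2$, the functions $p$, $\alpha_i$, $S_i$ are
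unchanged, and $m_i$ is changed by a constant vector.
\end{lemma}

\begin{proof}
In this proof, profiles may depend polynomially on $1/\lambda$. We call a profile $g$
oscillating if $\langle g\rangle=0$. If $g^\flat$ is its mean-free primitive in $s$, then
\begin{equation}\label{2.ibp}
  [g]=\frac1{\lambda|\xi|^2}\big(\diver([g^\flat]\xi)-[\xi\cdot\na_xg^\flat]\big).
\end{equation}
By iteration, $\int[g]dx$ and its time derivatives decay faster than any power of
$1/\lambda$. We call a family of functions {\em weakly null} if it is uniformly bounded and
each spatial Fourier coefficient tends to zero uniformly in $t$. Examples are $[g]$ for
oscillating $g$ and families that tend to zero uniformly. Approximating the kernels in
$L^1$ by trigonometric polynomials, we see that $\RR$ and $\na\Delta^{-1}$ map weakly null
families to families that tend to zero uniformly.

{\em Step 1: Densities and pressure.} With $\dot\rho_i=(d\rho_i/dp)(p)$, set
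$$
  r_i^\lambda=(\alpha_i+[a]\alpha_i')(\rho_i+\lambda^{-1}[\beta]\dot\rho_i)-\omega_i(t),
  \quad p^\lambda=P(r^\lambda),\quad \alpha_i^\lambda=\frac{r_i^\lambda}{\rho_i(p^\lambda)},
$$
where $\omega_i$ is chosen such that $\int r_i^\lambda dx=\int r_idx$. By our assumptions,
the profile of $r_i^\lambda-r_i+\omega_i$ is oscillating. Hence, $\omega_i$ and $\omega_i'$
decay faster than any power of $1/\lambda$. Thus, $r_i^\lambda$ differs from
$\widetilde r_i=(\alpha_i+[a]\alpha_i')\rho_i(p+\lambda^{-1}[\beta])$ by $O(\lambda^{-2})$ in
$C^0$ and by $O(\lambda^{-1})$ in $C^1$, and both functions are $O(\lambda)$ in $C^1$ for
$t\ge t_1$. Since $P(\widetilde r)=p+\lambda^{-1}[\beta]$, the chain rule shows that
\begin{equation}\label{2.p}
  p^\lambda-p-\lambda^{-1}[\beta]\ \mbox{ is }O(\lambda^{-2})\mbox{ in }C^0
  \mbox{ and }O(\lambda^{-1})\mbox{ in }C^1.
\end{equation}
Consequently, $\alpha_i^\lambda=\alpha_i+[a]\alpha_i'+O(\lambda^{-2})$.

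{\em Step 2: Momenta.} By the first relation in \eqref{2.cone},
$$
  \pa_t(r_i^\lambda-r_i)+\diver(\rho_i[a]v_i')=[g_i]-\omega_i'
$$
for some oscillating $g_i$, and the left-hand side has zero spatial mean. Applying
\eqref{2.ibp} twice, we write $[g_i]=\lambda^{-1}\diver[g_i^1]+\lambda^{-2}[g_i^2]$ with
oscillating $g_i^1$, $g_i^2$. Then
$$
  \mu_i=\rho_i[a]v_i'-\lambda^{-1}[g_i^1]-\lambda^{-2}\na\Delta^{-1}[g_i^2]
$$
satisfies $\pa_t(r_i^\lambda-r_i)+\diver\mu_i=0$, and
$\pa_t\mu_i-\lambda\tau\rho_i[\pa_sa]v_i'$ is weakly null. By Step 1,
$\alpha_i^\lambda\na p^\lambda=(\alpha_i+[a]\alpha_i')(\na p+[\pa_s\beta]\xi)+O(\lambda^{-1})$.
Together with the second relation in \eqref{2.cone}, this implies that
$$
  G_i=\pa_t\mu_i+\diver(\rho_i[a]S_i')+\alpha_i^\lambda\na p^\lambda-\alpha_i\na p
  -\alpha_i'\langle a\pa_s\beta\rangle\xi
$$
is weakly null. For any smooth function $\kappa(t)$, the fields
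$$
  m_i^\lambda=m_i+\mu_i-\int_0^t\int G_i\,dxdt',\qquad
  \Pi_i^\lambda=\Pi_i+\rho_i[a]S_i'-\RR G_i-\frac{2\kappa(t)}{nd}\I
$$
solve \eqref{2.sub} with the required force.

{\em Step 3: Energy.} We have $\pa_tH(r^\lambda)=\sum_ih_i(p^\lambda)\pa_tr_i^\lambda$,
where $h_i(p^\lambda)=h_i+\lambda^{-1}[\beta]/\rho_i+O(\lambda^{-2})$ by \eqref{2.p} and
$\pa_tr_i^\lambda-\pa_tr_i-\lambda\tau\rho_i\alpha_i'[\pa_sa]$ is weakly null. The product
of the two oscillating terms is $\tau[\beta\pa_sa]\sum_i\alpha_i'=0$. Hence,
$$
  \pa_t\big(H(r^\lambda)-H(r)\big)-\lambda\tau[\pa_sa]\sum_{i=1}^n\rho_ih_i\alpha_i'
$$
is weakly null. Set
$$
  \widetilde e=\frac12[a]\sum_{i=1}^n\rho_i\tr S_i'+H(r^\lambda)-H(r),\qquad
  \widetilde Q=[a]\sum_{i=1}^n\rho_i(K_i'+h_iv_i').
$$
By the first and third relations in \eqref{2.cone}, the terms of order $\lambda$ in
$G_0=\pa_t\widetilde e+\diver\widetilde Q$ cancel, and $G_0$ is weakly null. We choose
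$\kappa=\int\widetilde e\,dx$ and $Q^\lambda=Q+\widetilde Q-\na\Delta^{-1}G_0$. Then
$\kappa'=\int G_0dx$, so $\kappa\to0$ uniformly. Since $\RR G_i$ is trace-free, the new
energy density is $e^\lambda=e+\widetilde e-\kappa$. Thus, $\int e^\lambda dx=E_0$ and
$\pa_te^\lambda+\diver Q^\lambda=\D$.

Finally, we set $K_i^\lambda=K_i+[a]K_i'$ for $i\ge2$ and determine $v_i^\lambda$,
$S_i^\lambda$, and $K_1^\lambda$ from \eqref{2.var}. Then \eqref{2.err} holds. For
$t\ge t_1$, the values of $z+aW$ form a compact subset of $\Z$, so $z^\lambda\in\Z$ for
large $\lambda$. The last two statements hold because $r_i^\lambda-r_i$, $\mu_i$, $G_i$,
$G_0$, and $\kappa$ vanish for $t\notin(t_1,t_2)$.
\end{proof}


\section{Construction of subsolutions}\label{sec.sub}

We call the initial data {\em force-free} if $p^0$ is constant, $u_1^0=\cdots=u_n^0=:u^0$,
and $\na u^0(x)$ is nilpotent for every $x$. In this section, we construct a subsolution
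with zero force for all other data.

At first, we keep only the balance of total momentum. A {\em relaxed flow} on a compact
time interval is a triple $(r,m,\Pi)$ of bounded measurable functions such that the
$r_i$ are continuous and positive, $J=\sum_im_i$ is continuous, the $\Pi_i$ are symmetric,
and
\begin{equation}\label{3.rel}
  \pa_tr_i+\diver m_i=0,\quad \pa_tJ+\diver\sum_{i=1}^n\Pi_i+\na P(r)=0,\quad
  \Pi_i\ge\frac{m_i\otimes m_i}{r_i}.
\end{equation}
The last constraint defines a convex set. The {\em state} of the flow is $Y=(r,J)$. Two
relaxed flows can be concatenated if their states agree at the common endpoint. With
$\rho=\sum_ir_i$, the energies of the flow and of its state are
$$
  \E(t)=\int\bigg(\frac12\sum_{i=1}^n\tr\Pi_i+H(r)\bigg)dx,\qquad
  \E_*(Y)=\int\bigg(\frac{|J|^2}{2\rho}+H(r)\bigg)dx,
$$
and $0\le\E_*(Y(t))\le\E(t)$ for a.e.\ $t$.

\subsection{Expansion near the initial time}

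\begin{lemma}[Initial energy gap]\label{lem.start}
If the data are not force-free, there are an integer $k\ge2$, numbers $t_0\in(0,T/2)$ and
$c>0$, and a smooth relaxed flow on $[0,2t_0]$ with $(r,m)(0)=(r^0,m^0)$ such that
$$
  \E(t)\le E_0-ct^{2k},\qquad
  \pa_tm_i+\diver\Pi_i+\alpha_i\na P(r)=O(t^{k+1}).
$$
\end{lemma}

\begin{proof}
{\em Step 1: The velocities separate at a finite order.} In the variables $(r,m)$, system
\eqref{1.mass}-\eqref{1.clos} without drag is a quasilinear evolution system with smooth
coefficients. It has a unique formal power series solution in $t$ with coefficients in
$C^\infty(\T)$. We claim that the series $u_i=m_i/r_i$ are not all equal.

Assume that they all equal $u$. Then $\pa_tu+u\cdot\na u+\na p/\rho_i(p)=0$ for all $i$.
By \ref{A1}, some difference $f=1/\rho_i-1/\rho_j$ is a nontrivial analytic function with
at most one zero $p_*$, and $f(p)\na p=0$. The ring of formal power series has no zero
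divisors. Hence, on the open set where some coefficient of $\na p$ does not vanish, we have
$f(p)=0$, which means that $p$ is the constant series $p_*$. This set is therefore empty,
and $\na p=0$. Dividing \eqref{1.mass} by $\rho_i$ and summing over $i$, we find that
$$
  \diver u+\pa_tp\sum_{i=1}^n\frac{\alpha_i}{\gamma_ip}=0.
$$
Integration over $\T$ gives $\pa_tp=0$, and then $\diver u=0$. Since
$(\pa_t+u\cdot\na)\na u=-(\na u)^2$, repeated differentiation shows that
$\tr(\na u)^j=0$ for all $j\ge1$. Thus, the data are force-free, a contradiction.

Consequently, there is $k\ge2$ such that $u_i-u_j=t^{k-2}w_{ij}+O(t^{k-1})$ for all $i,j$,
where not all $w_{ij}$ vanish identically.

{\em Step 2: An artificial drag.} We add the force $-t^3\sum_j(u_i-u_j)$ to the $i$th
momentum equation. This does not change the formal solution up to order $k+1$. Let $m_i$ be
the Taylor polynomial of degree $2k+1$ of the new formal solution, and let
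$r_i=r_i^0-\int_0^t\diver m_i\,dt'$ and $u_i=m_i/r_i$. For small $t$,
$$
  \pa_tm_i+\diver(m_i\otimes u_i)+\alpha_i\na P(r)=-t^3\sum_{j=1}^n(u_i-u_j)+N_i,
  \quad N_i=O(t^{2k+1}).
$$
The formal solution conserves the total momentum, so $N=\sum_iN_i$ has zero mean. Since
$\alpha_i\na P=r_i\na h_i(P)$, multiplication by $u_i$ leads to
$$
  \frac{d}{dt}\int\bigg(\frac12\sum_{i=1}^nr_i|u_i|^2+H(r)\bigg)dx
  =-t^{2k-1}\sum_{i<j}\int|w_{ij}|^2dx+O(t^{2k}).
$$
The lemma follows with $\Pi_i=m_i\otimes u_i-n^{-1}\RR N+Ct^{2k+1}\I$, where $C$ is large
and $t_0$ is small.
\end{proof}

\subsection{Continuation to large times}

Subsolutions have been obtained by averaging approximate solutions in
\cite{CVY21,DeWi26,SzWi12}, and restarting a flow after a loss of energy is a known device
for dissipative solutions; see, e.g., \cite{DeWi26}. We need in addition a pointwise lower
bound for the pressure defect.

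\begin{lemma}[Continuation]\label{lem.cont}
Let a smooth relaxed flow on $[t_0,2t_0]$ satisfy $\E\le E_1$. For any $T'>2t_0$ and
$\delta>0$, there is a relaxed flow on $[t_0,T']$ with the same state at $t_0$ and with
$\E\le E_1+\delta$ a.e.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$. We denote by a bar the convolution with the heat kernel $\phi_\ell$ of
$\T$ at time $\ell^2$. Let $0<s<T'$, and let $Y^*=(r^*,J^*)$ be a smooth state with
$r_i^*>0$ and $\E_*(Y^*)\le E_1$. We claim that, for all small $\ell$, there is a relaxed
flow on an interval $[s,s']$, $s<s'\le T'$, with initial state $\overline{Y^*}$ and smooth
final state, such that
\begin{equation}\label{3.claim}
  \E\le E_1+C\sqrt\eta\quad\mbox{and either}\quad s'=T'\quad\mbox{or}\quad
  \E_*(Y(s'))=\E_*(Y^*)-\eta.
\end{equation}
Here, $C$ depends only on $E_1$, $d$, and the pressure laws. Constants $C_*$ may also
depend on $Y^*$ and $\eta$, but not on $\ell$ or on the parameter $N$ below.

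{\em Step 1: A Galerkin scheme with feedback.} Let $V_N$ be the space of vector fields that
are trigonometric polynomials of degree at most $N$, and let $\mathsf P_N$ be the
orthogonal projection onto $V_N$. For $w\in V_N$, set
$$
  L(w)=\max\{-\nu\cdot\na w(x)\nu:\ x\in\T,\ |\nu|=1\}.
$$
As $\na w$ has zero mean, $L$ is nonnegative and vanishes only on the constants. By
homogeneity and compactness, $\|\na w\|_{C^j}\le C_{N,j}L(w)$. For each $w$, there is a
smooth matrix field $\Theta\ge0$ with
\begin{equation}\label{3.feed}
  \int\tr\Theta\,dx=\eta,\qquad \int\Theta:\na w\,dx<-\eta L(w)+\frac{\eta}{T'}.
\end{equation}
Indeed, take $\nu\otimes\nu$ times a bump function, concentrated at a maximum point. These
conditions are open in $w$ and convex in $\Theta$. A partition of unity on $V_N$ therefore
gives a smooth map $w\mapsto\Theta(w)\ge0$ satisfying \eqref{3.feed}. We look for
$u(t)\in V_N$ and $r$ such that
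\begin{gather*}
  \pa_tr_i+\diver(r_iu)=0,\quad
  \mathsf P_N\big(\pa_t(\rho u)+\diver(\rho u\otimes u+\Theta(u))+\na P(r)\big)=0,\\
  r(s)=r^*,\quad \mathsf P_N(\rho u)(s)=\mathsf P_NJ^*.
\end{gather*}
For given $u$, the densities are found by characteristics and depend on $u$ in a locally
Lipschitz way. The map $w\mapsto\mathsf P_N(\rho w)$ is invertible on $V_N$ when $\rho>0$.
Thus, the contraction principle gives a local solution $Y^N=(r,\rho u)$. At time $s$, we
have $\int\rho|u|^2dx=\int J^*\cdot u\,dx$, and hence $\E_*(Y^N(s))\le\E_*(Y^*)$. Testing
with $u$ and using \eqref{3.feed}, we obtain
\begin{equation}\label{3.en}
  \E_*(Y^N(t))+\eta\int_s^tL(u)dt'\le\E_*(Y^*)+\eta.
\end{equation}
For fixed $N$, this bounds all derivatives of $u$ in $L^1(s,t;L^\infty)$. So $r$ stays
smooth and bounded away from zero, $u$ stays bounded, and the solution exists up to $T'$.

The mass fractions $y_i=r_i/\rho$ are transported by $u$. Along the characteristics, $\rho$
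grows at most at the rate $dL(u)$, and $|\na y_i|$ grows at most at the rate $L(u)$. We
conclude from \eqref{3.en} that
\begin{equation}\label{3.lip}
  \rho\le C_*,\qquad |\na y|\le C_*.
\end{equation}

{\em Step 2: The pressure defect.} Let $\varpi=\overline{P(r)}-P(\bar r)$. By \eqref{3.lip}
and Lemma \ref{lem.PH}, $P(r(x'))\ge P(\rho(x')y(x))-C_*|x-x'|$. We average in $x'$ and
apply Jensen's inequality on the ray through $y(x)$. Since
$|\bar\rho y-\bar r|\le C_*\ell$, this gives
\begin{equation}\label{3.low}
  \varpi\ge-C_*\ell.
\end{equation}
Next, by Jensen's inequality for the kinetic energy,
$$
  \iint\phi_\ell(x-x')H\big(r(x')|\bar r(x)\big)dx'dx=\int\big(H(r)-H(\bar r)\big)dx
  \le\E_*(Y^N)-\E_*(\overline{Y^N}).
$$
Thus, \eqref{2.coer}, the bound $P\le CH$, the Cauchy-Schwarz inequality, and \eqref{3.en}
yield
\begin{equation}\label{3.up}
  \int\varpi\,dx\le C\big(\E_*(Y^*)+\eta-\E_*(\overline{Y^N})\big)^{1/2}.
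\end{equation}

{\em Step 3: The limit $N\to\infty$.} Consider the fields
$$
  \bar r_i,\qquad \overline{r_iu},\qquad
  \overline{r_iu\otimes u}+\frac1n\big(\overline{\Theta(u)}+(\varpi+C_*\ell)\I\big).
$$
By Jensen's inequality and \eqref{3.low}, they satisfy \eqref{3.rel}, except that the
momentum equation holds only after applying $\mathsf P_N$. We have
$\bar r_i\ge\min\phi_\ell\int r_i^*dx>0$. By \eqref{3.en}, these fields and all their
spatial derivatives are bounded uniformly in $N$, and each Fourier coefficient of $Y^N$ is
Lipschitz continuous in $t$, uniformly for large $N$. Along a subsequence,
$\overline{Y^N}$ converges uniformly with all spatial derivatives to some $Y$, and the other
fields converge weakly-$*$ in $L^\infty$. The limit is a relaxed flow on $[s,T']$ with
$Y(s)=\overline{Y^*}$. By \eqref{3.en} and \eqref{3.up}, for a.e.\ $t$,
$$
  \E(t)\le E_1+2\eta+C_*\ell+C\big(\E_*(Y^*)+\eta-\E_*(Y(t))\big)^{1/2}.
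$$
For small $\ell$, we have $C_*\ell\le\eta$ and $\E_*(Y(s))>\E_*(Y^*)-\eta$. Let $s'$ be the
first time at which $\E_*(Y(t))=\E_*(Y^*)-\eta$, or $s'=T'$ if there is no such time. This
proves \eqref{3.claim}.

{\em Step 4: Concatenation.} Suppose that a relaxed flow on $[s_0,s]$ ends in the state
$Y^*$. We modify it so that it ends in $\overline{Y^*}$. Let $\chi(t)$ be smooth, equal to
zero near $s_0$ and to one near $s$, and set
$$
  X_i=\chi(t)\Big(\na\Delta^{-1}(r_i^*-\overline{r_i^*})
  +\frac{t-s}{n}(\overline{J^*}-J^*)\Big).
$$
These fields have zero mean and tend to zero with all derivatives as $\ell\to0$. We replace
$r_i$ by $\widetilde r_i=r_i-\diver X_i$, $m_i$ by $m_i+\pa_tX_i$, and $\Pi_i$ by
$$
  \Pi_i-\RR\pa_t^2X_i-\frac1n\big(P(\widetilde r)-P(r)\big)\I+\kappa\I.
$$
For a suitable constant $\kappa$, which tends to zero with $\ell$, this is a relaxed flow.
Its initial state is unchanged, its final state is $\overline{Y^*}$, and its energy has
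increased by at most $\eta$ if $\ell$ is small.

Starting with the given flow, we alternately modify the last piece in this way and attach a
piece satisfying \eqref{3.claim}. Since $\E_*\ge0$, the time $T'$ is reached after at most
$E_1/\eta+1$ steps. Each piece is modified at most once, so $\E\le E_1+C\sqrt\eta+\eta$.
It remains to choose $\eta$ small.
\end{proof}

\begin{proposition}[Subsolution with a small force]\label{prop.forced}
If the data are not force-free, there is a subsolution $(p,z)$ with force $F$ that is smooth
on $[0,T]\times\T$ and satisfies, for some $k\ge2$ and $c,C>0$,
\begin{equation}\label{3.forced}
  \alpha_i\ge c,\qquad R_i\ge ct^{2k}\I,\qquad |F|\le Ct^{k+1},\qquad \sum_{i=1}^nF_i=0.
\end{equation}
\end{proposition}

\begin{proof}
Lemmas \ref{lem.start} and \ref{lem.cont} give a relaxed flow on $[0,T+1]$ that equals the
flow of Lemma \ref{lem.start} on $[0,t_0]$ and satisfies $\E\le E_0-c$ a.e.\ on
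$[t_0/4,T+1]$. Let $X_i=\int_0^tm_i\,dt'-\na\Delta^{-1}r_i^0$, so that $m_i=\pa_tX_i$ and
$r_i=\int r_i^0dx-\diver X_i$. A superscript $\ell$ denotes the convolution in $(t,x)$ with
a nonnegative even mollifier of width $\ell$. Let $\chi(t)\in[0,1]$ be smooth, equal to zero
for $t\le t_0/2$ and to one for $t\ge3t_0/4$. On $[0,T]$, we set
$$
  \widetilde X_i=X_i+\chi(X_i^\ell-X_i),\qquad
  \widetilde\Pi_i=\Pi_i+\chi(\Pi_i^\ell-\Pi_i),
$$
and we define $\widetilde m_i$ and $\widetilde r_i$ from $\widetilde X_i$ as above. These
fields are smooth, they satisfy the mass balances, and $\widetilde r\to r$ uniformly as
$\ell\to0$. The error in the balance of total momentum equals
$$
  \na\big(P(\widetilde r)-P(r)-\chi(P(r)^\ell-P(r))\big)
  +\sum_{i=1}^n\big(2\chi'\pa_t(X_i^\ell-X_i)+\chi''(X_i^\ell-X_i)\big).
$$
The sum has zero mean, since $\int\sum_iX_i\,dx$ is affine in $t$. It tends to zero
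uniformly, since the flow is smooth on $[0,t_0]$. As $r$ is continuous, the error is of the
form $\diver D$ with a smooth symmetric $D$ that vanishes for $t\le t_0/2$ and tends to zero
uniformly. We subtract $D/n$ from each $\widetilde\Pi_i$.

By uniform convergence on $[t_0/2,3t_0/4]$ and by convexity on $[3t_0/4,T]$, we have
$\widetilde\Pi_i\ge\widetilde m_i\otimes\widetilde m_i/\widetilde r_i-o(1)\I$ and
$\widetilde\E\le E_0-c+o(1)$ on $[t_0/2,T]$. We fix a small $\ell$ and add
$2(E_0-\widetilde\E(t))\I/(nd)$ to each $\widetilde\Pi_i$, which makes the energy equal to
$E_0$. Now let $p=P(\widetilde r)$, define $z$ by \eqref{2.var} with $K_i=0$, and define $F$
by \eqref{2.sub}. The balance of total momentum gives $\sum_iF_i=0$. The other properties
in \eqref{3.forced} follow from Lemma \ref{lem.start} for $t\le t_0/2$ and from the above
bounds for $t\ge t_0/2$.
\end{proof}

\subsection{Elimination of the interphase force}

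\begin{proposition}[Subsolution with zero force]\label{prop.sub}
If the data are not force-free, there is a subsolution with $F=0$ for which $1/\alpha_i$,
$v_i$, and $S_i$ are bounded on $(0,T]\times\T$.
\end{proposition}

\begin{proof}
Let $(p,z)$ and $F$ be given by Proposition \ref{prop.forced}, and let $u_i=v_i/\alpha_i$.

{\em Step 1: Choice of the waves.} We take a dyadic partition of unity in time and refine
each piece by a regular grid. This gives cubes $B_l$, numbers $t_l\in(0,T]$ with $t_l\to0$,
and smooth functions $\chi_l$ supported in $B_l$, $l\ge1$, with the following properties:
$\sum_l\chi_l^2=1$ on $(0,T]\times\T$, each point lies in a bounded number of cubes,
$t_l/2\le t\le2t_l$ on $B_l$, and the diameter of $B_l$ is at most $\theta_l:=t_l^k$.

Fix $l$ and $i<n$. Let $\widehat u_i$ and $\widehat u_n$ be the values of $u_i$ and $u_n$ at
a point of $B_l$. Since $d\ge2$, there is an orthonormal basis $\nu_1,\ldots,\nu_d$ with
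$\nu_1\cdot(\widehat u_i-\widehat u_n)=0$. We introduce the basis
$$
  \xi_1=\nu_1,\qquad \xi_j=\nu_1+\theta_l\nu_j\quad\mbox{for }j=2,\ldots,d,
$$
and write $F_i=\sum_jf_j\xi_j$ on $B_l$. By \eqref{3.forced},
\begin{equation}\label{3.f}
  |f_j|\le C|F_i|/\theta_l\le Ct_l.
\end{equation}
For each $j$, let $\xi=\xi_j$, $\tau=-\xi\cdot\widehat u_n$, and
$$
  U_n=\widehat u_n,\qquad
  U_i=\widehat u_i-\frac{\xi\cdot(\widehat u_i-\widehat u_n)}{|\xi|^2}\xi.
$$
Then $\tau+\xi\cdot U_i=\tau+\xi\cdot U_n=0$. Hence, the vector $W$ with the entry
$\Psi(U_i)$ in position $i$, the entry $-\Psi(U_n)$ in position $n$, and zeros elsewhere
belongs to $\Lambda$. As the velocities are Lipschitz continuous,
\begin{equation}\label{3.U}
  |U_i-u_i|+|U_n-u_n|\le Ct^k\quad\mbox{on }B_l.
\end{equation}
With a constant $\delta>0$, we choose the profiles
$$
  a=\delta\chi_l\cos s,\qquad \beta=-\frac2\delta\chi_lf_j\sin s.
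$$
They satisfy $\langle a\beta\rangle=0$ and $\langle a\pa_s\beta\rangle=-\chi_l^2f_j$.
According to Lemma \ref{lem.wave}, this wave subtracts $\chi_l^2f_j\xi_j$ from $F_i$ and
adds it to $F_n$. Since $\sum_iF_i=0$, the waves for all $l$, $i$, and $j$ together cancel
the force.

{\em Step 2: The waves fit into $\Z$.} For $(y_0,y)\in\R\times\R^d$, the quadratic form of
$\M_i(z)$ is
$$
  \alpha_i(y_0+u_i\cdot y)^2+R_iy\cdot y\ge c\big((y_0+u_i\cdot y)^2+t^{2k}|y|^2\big).
$$
In particular, the eigenvalues of $\M_i(z)$ are bounded below by a multiple of $t^{2k}$. A
wave that involves the phase $i\in\{1,\ldots,n\}$ changes this form by
$\pm a(y_0+U_i\cdot y)^2$. By \eqref{3.U}, the modulus of this change is at most
$C\delta((y_0+u_i\cdot y)^2+t^{2k}|y|^2)$. Since the cubes have bounded overlap, we can fix
$\delta$ so small that the sum $\widetilde z$ of $z$ and any collection of the terms $aW$,
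each with an arbitrary value of $s$, satisfies
$\frac12\M_i(z)\le\M_i(\widetilde z)\le\frac32\M_i(z)$.

{\em Step 3: Summation.} We enumerate the waves and apply Lemma \ref{lem.wave} to one after
the other. For the $N$th wave, we take $\lambda$ so large that the first error in
\eqref{2.err} is at most $2^{-N}c't^{2k}$ and that the $C^1$ norms of the second error and
of the profile $\lambda^{-1}\beta$ are at most $2^{-N}c'$. The first requirement can be met
because the error vanishes near $t=0$. If $c'$ is small, Step 2 shows that the lemma can be
applied each time and that all iterates $(p^N,z^N)$ satisfy
\begin{equation}\label{3.M}
  \tfrac14\M_i(z)\le\M_i(z^N)\le2\M_i(z),\qquad p^N\ge\tfrac12\min p.
\end{equation}
We have
$\na_{t,x}(\lambda^{-1}[\beta])=(\tau,\xi)[\pa_s\beta]+\lambda^{-1}[\na_{t,x}\beta]$. By
\eqref{3.f}, the first term is bounded by $Ct_l$ and supported in $B_l$. As $t_l\to0$ and
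the overlap is bounded, $p^N$ converges in $C^1([0,T]\times\T)$.

For each $t>0$, only finitely many cubes meet $[t,T]\times\T$. On this set, all later waves
leave $p$, $\alpha_i$, $S_i$ unchanged and add summable constants to $m_i$. Thus, the limits
of $p^N$, $\alpha_i^N$, $v_i^N$, $S_i^N$ are smooth on $(0,T]\times\T$ and satisfy
\eqref{3.M}. The forces of the iterates are bounded and tend to zero pointwise. By dominated
convergence, the limit satisfies \eqref{2.sub} with $F=0$ and the initial data, and its
energy is $E_0$. Setting $K_i=0$ finishes the proof.
\end{proof}


\section{Existence of segregated solutions}\label{sec.ex}

We follow the scheme of convex integration by laminates \cite{DeSz09,MuSv03}, with the
almost orthogonal iteration of \cite{Sze13}. What is specific to our system is the geometry
of the constraint set.

\subsection{Lamination of mixed states}

For a set $\mathcal A$ of states, let $\mathcal A^{(0)}=\mathcal A$, and let
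$\mathcal A^{(j+1)}$ be the union of all closed segments with endpoints in
$\mathcal A^{(j)}$ whose difference lies in $\Lambda$. These sets increase, and they are open
if $\mathcal A$ is open. Their union is the lamination hull $\mathcal A^{\rm lc}$. In the
variables \eqref{2.zeta}, we define on $\Z$ the continuous function
$$
  \Phi(z)=\max_{i}\bigg(|u_i|+d\sqrt{\frac{\tr R_i}{\alpha_i}}
  +\frac{4d|q_i|}{\lambda_{\min}(R_i)}\bigg).
$$
For $M>0$, the sets $\W_M=\{z\in\Z:\Phi(z)<M\}$ and $\U_M=\W_M^{\rm lc}$ are open and
bounded, and $\U_M\subset\Z$ by convexity. Let $\K_M$ be the compact set of pure states, for
which $z_j=\Psi(u)$ with $|u|\le M$ for one index $j$ and $z_i=0$ for $i\ne j$. We set
$\W_{M,\delta}=\{z\in\W_M:\dist(z,\K_M)<\delta\}$.

\begin{lemma}[Lamination]\label{lem.lam}
For all $M,\delta>0$, it holds that $\U_M=\W_{M,\delta}^{\rm lc}$.
\end{lemma}

\begin{proof}
It is sufficient to decompose any $z\in\W_M$, by finitely many splittings along directions
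in $\Lambda$, into states of $\W_{M,\delta}$. Let $0<\kappa<\min_i\alpha_i$ and
$0<\eta\le\frac12\min_i\lambda_{\min}(R_i)$.

{\em Step 1: Shear within one phase.} We fix a phase and drop its index. Let $\nu$ be a unit
eigenvector of $R$ with eigenvalue $\mu+\eta$, and let $\chi=q\cdot\nu$. The equation
$$
  w^2-\frac{2\chi}{\mu}w-\frac\mu\alpha=0
$$
has roots $w_-<0<w_+$ with $|w_\pm|\le\sqrt{\mu/\alpha}+2|\chi|/\mu$. Let $\mathbb E$ denote
the average over these roots with the weights for which $\mathbb Ew=0$. The equation gives
$\alpha\mathbb Ew^2=\mu$ and $\frac12\alpha\mathbb Ew^3=\chi$. Hence,
$$
  \alpha\mathbb E\Psi(u+w\nu)=\alpha\Psi(u)+\big(0,\ 0,\ \mu\nu\otimes\nu,\
  \tfrac12\mu u+\mu(u\cdot\nu)\nu+\chi\nu\big),
$$
and therefore
$$
  \zeta(\alpha,u,R,q)=\mathbb E\,\zeta\big(\alpha,\ u+w\nu,\ R-\mu\nu\otimes\nu,\
  q-\chi\nu\big).
$$
Since $\nu$ is an eigenvector, the two values on the right-hand side differ by
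$\alpha\Psi(u+w_+\nu)-\alpha\Psi(u+w_-\nu)$ plus a multiple of $(0,0,0,\nu)$. This direction
satisfies \eqref{2.cone} with any $\xi\ne0$ orthogonal to $\nu$ and $\tau=-\xi\cdot u$.

We perform this splitting for each vector of an orthonormal eigenbasis and for each phase.
Each time, $\mu$ lies between $\frac12\lambda_{\min}(R_i)$ and $\tr R_i$, computed for the
original state $z$. We end with finitely many states that have the same $\alpha_i$ and
satisfy
\begin{equation}\label{4.red}
  R_i=\eta\I,\qquad q_i=0,\qquad |u_i|\le\Phi(z).
\end{equation}

{\em Step 2: Separation into lanes.} Suppose that such a state has $\alpha_i,\alpha_j>\kappa$
for some $i\ne j$. Transferring volume from phase $j$ to phase $i$, with all other variables
in \eqref{2.zeta} fixed, moves the state in the direction with the entries $\Psi(u_i)$ and
$-\Psi(u_j)$. It belongs to $\Lambda$: take $\xi\ne0$ orthogonal to $u_i-u_j$ and
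$\tau=-\xi\cdot u_i$. We split the state along this line into the two states with
$\alpha_i=\kappa$ and $\alpha_j=\kappa$, respectively. After $n-1$ rounds, all volume
fractions but one equal $\kappa$, and \eqref{4.red} still holds. The final states satisfy
$\Phi\le\Phi(z)+d\sqrt{d\eta/\kappa}$, and their distance to $\K_M$ is at most
$C(\kappa+\eta)$. They belong to $\W_{M,\delta}$ if first $\kappa$ and then $\eta$ is chosen
small.
\end{proof}

\subsection{The existence theorem}

\begin{theorem}[Global existence]\label{thm.ex}
Let \ref{A1}-\ref{A2} hold, and let $T>0$. If the initial data are force-free, system
\eqref{1.mass}-\eqref{1.clos} has a global smooth solution with constant energy. Otherwise,
it has infinitely many segregated weak solutions on $[0,T]$ with $E(t)=E_0$ for a.e.\ $t$ of
each of the following two kinds.
\begin{enumerate}[label=\rm(\roman*)]
\item The velocity $u$ is bounded on $(0,T)\times\T$.
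\item The velocity $u$ is bounded on $(t,T)\times\T$ for every $t>0$, and
\begin{equation}\label{4.loc}
  \pa_t\Big(\frac12\rho|u|^2+H(r)\Big)
  +\diver\Big(\Big(\frac12\rho|u|^2+H(r)+p\Big)u\Big)=0
\end{equation}
holds in the sense of distributions in $(0,T)\times\T$.
\end{enumerate}
Each of these solutions is an admissible weak solution for all $\eps>0$ and all $(b_{ij})$.
\end{theorem}

\begin{proof}
For force-free data, the map $x\mapsto x+tu^0(x)$ has Jacobian one and is homotopic to the
identity, so it is a diffeomorphism of $\T$. Transporting $\alpha_i^0$ and $u^0$ by this map
gives a smooth solution with constant pressure and a common velocity. From now on, the data
are not force-free.

{\em Step 1: The initial subsolution.} Let $(p^1,z^1)$ be the subsolution of Proposition
\ref{prop.sub}. We are free to change its components $K_i$. For (i), we choose them such that
$q_i=0$ for all $i$. Then $\Phi(z^1)$ is bounded. The resulting energy defect $\D_0$ has zero
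spatial mean, since the total energy is constant. For (ii), we take instead
$q_1=-\rho_1^{-1}\na\Delta^{-1}\D_0$ and $q_i=0$ for $i\ge2$, so that the energy defect
vanishes.

In both cases, we set $\Omega_j=[2^{-j}T,2^{1-j}T]\times\T$ and
$M_j=1+\max_{\Omega_j}\Phi(z^1)$ for $j\ge1$. Let $\mathcal X$ be the set of subsolutions
$(p,z)$ with zero force and the same energy defect as $(p^1,z^1)$, such that $z\in\U_{M_j}$
on $\Omega_j$ for all $j$. We choose a positive weight $\vartheta(t)$, constant in the
interior of each $\Omega_j$, such that $\vartheta|z|\le1$ there for all $z\in\U_{M_j}$. The
components $z$ of the elements of $\mathcal X$ are then bounded in the Hilbert space with the
scalar product $(z,z')_\vartheta=\int_0^T\int\vartheta^2z\cdot z'dxdt$.

{\em Step 2: Perturbation.} We claim that for $(p,z)\in\mathcal X$, $j\ge1$, and $\delta>0$,
there is $(\widetilde p,\widetilde z)\in\mathcal X$, with $\widetilde z$ in any prescribed
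weak neighborhood of $z$, such that $\widetilde z=z$ for $t\le2^{-j}T$ and
\begin{equation}\label{4.pert}
  \|\widetilde p-p\|_{C^1}\le\delta,\qquad
  \int_{\Omega_j}\dist(\widetilde z,\K_{M_j})dxdt\le(T+1)\delta.
\end{equation}
Let $\mathcal V^N=\W_{M_j,\delta}^{(N)}$. By Lemma \ref{lem.lam} and compactness,
$z(\Omega_j)\subset\mathcal V^{N_0}$ for some $N_0$.

Suppose that $z\in\mathcal V^{N+1}$ on an open subset $O$ of the interior of $\Omega_j$. Since
$\mathcal V^N$ is open, each point of $O$ has a neighborhood on which $z+(1-\theta)W$ and
$z-\theta W$ lie in $\mathcal V^N$, for some fixed $W\in\Lambda$ and $\theta\in(0,1)$. We
cover $O$, up to a set of small measure, by finitely many disjoint closed cubes contained in
such neighborhoods. On each cube in turn, we apply Lemma \ref{lem.wave} with $\beta=0$ and
$a=\chi(t,x)a_0(s)$. Here, $\chi\in[0,1]$ is a cutoff function that equals one on most of the
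cube, and $a_0$ is smooth, has zero mean, takes values in $[-\theta,1-\theta]$, and equals an
endpoint of this interval outside a set of small measure. The force and the energy defect do
not change.

On $\Omega_j$, the values of $z+aW$ form a compact subset of $\U_{M_j}$. Where $\chi=1$ and
$a_0$ is an endpoint, they form a compact subset of $\mathcal V^N$. By \eqref{2.err}, for
large $\lambda$, the new subsolution belongs to $\mathcal X$ and takes values in
$\mathcal V^N$ on a compact set that fills most of the cube. The same property on the cubes
treated before is preserved. Thus, we have lowered the index from $N+1$ to $N$ on an open
subset of $O$ of almost full measure.

After $N_0$ rounds, the values lie in $\W_{M_j,\delta}$ outside a subset of $\Omega_j$ of
arbitrarily small measure. As $\U_{M_j}$ is bounded, this gives the integral bound in
\eqref{4.pert}. Each of the finitely many increments of $z$ tends to zero weakly as its
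frequency grows, and each increment of $p$ tends to zero in $C^1$. The claim follows.

{\em Step 3: Iteration.} Given $(p^l,z^l)\in\mathcal X$, we apply Step 2 on
$\Omega_l,\Omega_{l-1},\ldots,\Omega_1$, in this order. We obtain
$(p^{l+1},z^{l+1})\in\mathcal X$ such that for all $j\le l$,
\begin{gather*}
  \|p^{l+1}-p^l\|_{C^1}\le2^{-l-1}\min p^1,\qquad
  |(z^{l+1}-z^l,z^j)_\vartheta|\le2^{-l},\\
  \int_{\Omega_j}\dist(z^{l+1},\K_{M_j})dxdt\le2^{-l}.
\end{gather*}
Then $p^l$ converges in $C^1([0,T]\times\T)$ to a positive function $p$, and a subsequence of
$(z^l)$ converges weakly to some $z$. Summation gives $|(z-z^l,z^l)_\vartheta|\le2^{1-l}$.
Hence, along the subsequence,
$$
  \|z-z^l\|_\vartheta^2=(z-z^l,z)_\vartheta-(z-z^l,z^l)_\vartheta\to0.
$$
It follows that $z\in\K_{M_j}$ a.e.\ in $\Omega_j$. This means that $\alpha_i\in\{0,1\}$ and
$z_i=\alpha_i\Psi(u)$, where $|u|\le M_j$ in $\Omega_j$.

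The quantities \eqref{2.var} converge in $L^1((t,T)\times\T)$ for each $t>0$. Moreover,
$r_i^l$, $m_i^l$, and $\Pi_i^l$ are bounded in $L^\infty(0,T;L^1(\T))$, because
$\M_i(z^l)>0$ and the energy equals $E_0$. Thus, we can pass to the limit in the weak form of
\eqref{2.sub}, including the initial data, and in the energy identities. The limit is a
segregated weak solution with $E(t)=E_0$ for a.e.\ $t$. The drag terms in \eqref{1.mom} and
\eqref{2.adm} vanish, so it is an admissible solution for all $\eps$ and $(b_{ij})$. In case
(i), the numbers $M_j$ are bounded. In case (ii), $\pa_te+\diver Q=0$, which is
\eqref{4.loc}.

{\em Step 4: Infinitely many solutions.} Let $\widehat z^1,\ldots,\widehat z^N$ be limits
obtained in this way. They differ from $z^1$, whose volume fractions lie in $(0,1)$. In Step
3, we may require in addition that
$$
  |(z^{l+1}-z^l,\widehat z^j-z^1)_\vartheta|\le2^{-l-1}\|\widehat z^j-z^1\|_\vartheta^2,
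  \quad j=1,\ldots,N.
$$
Then $|(z-z^1,\widehat z^j-z^1)_\vartheta|\le\frac12\|\widehat z^j-z^1\|_\vartheta^2$, so the
new limit $z$ differs from each $\widehat z^j$.
\end{proof}

\begin{remark}\rm
The form of the drag is irrelevant. The segregated solutions solve the model for any
interphase force that vanishes on pure states. Since we may take $u_i=u$ for all $i$, they
also solve it for any force that vanishes when the velocities coincide. We do not know
whether such solutions can arise as vanishing viscosity limits. The case $d=1$ is not
covered, as all our waves use a direction orthogonal to a given vector.
\end{remark}


\section{The strong-drag limit}\label{sec.lim}

\subsection{Failure of the limit for a common pressure}

In the variables $(p,u,r_i/\rho)$, system \eqref{1.hom} is symmetric hyperbolic; see
\cite{LiZa21,RuTr19} for $n=2$. Thus, smooth data with a common velocity give rise to a local
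smooth solution $(\bar r,\bar u)$.

\begin{theorem}[Failure of the strong-drag limit]\label{thm.fail}
Let \ref{A1}-\ref{A2} hold, let $u_1^0=\cdots=u_n^0=u^0$, and let $p^0$ be nonconstant. Then
each solution $(r,u)$ from Theorem \ref{thm.ex} is also an energy-conserving weak solution to
\eqref{1.hom} with the same initial data as $(\bar r,\bar u)$. In the sense of distributions
on $\T$,
\begin{equation}\label{5.dev}
  \lim_{t\to0}\frac{(r_iu)(t)-(\bar r_i\bar u)(t)}{t}
  =\Big(\frac{r_i^0}{\rho^0}-\alpha_i^0\Big)\na p^0,\qquad \rho^0=\sum_{j=1}^nr_j^0,
\end{equation}
and the right-hand side is nonzero for some $i$. In particular, there is a bounded family of
admissible weak solutions to \eqref{1.mass}-\eqref{1.clos} that does not converge weakly to
$(\bar r,\bar u)$ as $\eps\to0$ on any interval $(0,t)$, and weak-strong uniqueness fails for
bounded energy-conserving solutions to \eqref{1.hom}.
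\end{theorem}

\begin{proof}
The first statement follows from $r_iu_i=r_iu$ and $p=P(r)$ by summing \eqref{1.mom} over
$i$. By the equations, the integrals of $r_i$ and $r_iu$ against smooth functions are
Lipschitz continuous in $t$. For a.e.\ $t$,
\begin{align*}
  \int\Big(\frac12\rho|u-u^0|^2+H(r|r^0)\Big)dx
  &=E_0+\int p^0dx\\
  &\quad-\sum_{i=1}^n\int\Big(r_iu\cdot u^0-r_i\Big(\frac12|u^0|^2-h_i(p^0)\Big)\Big)dx.
\end{align*}
The right-hand side is Lipschitz continuous and vanishes at $t=0$. Hence,
$r_iu\otimes u-r_iu^0\otimes u^0\to0$ in $L^1(\T)$ as $t\to0$ outside a null set. Since
$r_i\rightharpoonup r_i^0$ and $p\in C^1([0,T]\times\T)$, we also have
$\alpha_i\na p\rightharpoonup\alpha_i^0\na p^0$. As the drag vanishes, \eqref{1.mom} gives
$$
  \frac{(r_iu)(t)-r_i^0u^0}{t}\to-\diver(r_i^0u^0\otimes u^0)-\alpha_i^0\na p^0.
$$
For the smooth solution, the same formula holds with $r_i^0/\rho^0$ instead of $\alpha_i^0$.
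This shows \eqref{5.dev}. The factors
$r_i^0/\rho^0-\alpha_i^0=\alpha_i^0(\rho_i(p^0)/\rho^0-1)$ vanish simultaneously only where
all $\rho_i(p^0)$ coincide. By \ref{A1}, this happens on at most one level set of $p^0$, and
$\na p^0$ does not vanish identically outside this set. The remaining statements follow by
taking the same solution of kind (i) for every $\eps$.
\end{proof}

There is no contradiction with the uniqueness theorem of Dafermos \cite{Daf79}, which
requires a strictly convex entropy. Indeed, $H$ is affine on each isobar $\{P(r)=p\}$, so the
phases can separate at no cost in energy.

\subsection{Convergence in the presence of partial pressures}

We show that this degeneracy is the only obstruction. Let $\sigma>0$, and add the term
$\sigma\na r_i^2$ to the left-hand side of \eqref{1.mom}. The total pressure and the internal
energy become
$$
  P_\sigma(r)=P(r)+\sigma|r|^2,\qquad H_\sigma(r)=H(r)+\sigma|r|^2,
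$$
and they satisfy $P_\sigma=r\cdot\na H_\sigma-H_\sigma$. No regularity of the pressure is
needed in the next result, since only the sum of the momentum equations is used.

\begin{theorem}[Strong-drag limit with partial pressures]\label{thm.conv}
Let $\sigma>0$ and $b_{ij}>0$ for $i\ne j$. Let $(\bar r,\bar u)$ be a smooth solution on
$[0,T]$ to \eqref{1.hom} with $P_\sigma$ instead of $P$, such that $\bar r_i>0$. Let
$r_i\ge0$ and $u_i$ have finite-energy initial data and satisfy weakly \eqref{1.mass} and
$$
  \pa_t\sum_{i=1}^nr_iu_i+\diver\sum_{i=1}^nr_iu_i\otimes u_i+\na P_\sigma(r)=0,
$$
as well as \eqref{2.adm} with $H_\sigma$ instead of $H$. Then
$$
  \mathcal H(t)=\int\bigg(\frac12\sum_{i=1}^nr_i|u_i-\bar u|^2+H_\sigma(r|\bar r)\bigg)(t)dx
$$
satisfies $\mathcal H(t)\le C(\mathcal H(0)+\eps)$ for a.e.\ $t\in(0,T)$, where $C$ does not
depend on $\eps$ or on the weak solution.
\end{theorem}

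\begin{proof}
We adapt the relative energy argument of \cite{HJT19}, in which the drag dissipation absorbs
the difference of the partial accelerations. Let $w_i=u_i-\bar u$,
$\bar\mu_i=(\pa H_\sigma/\pa r_i)(\bar r)$, and
$$
  g_i=\pa_t\bar u+\bar u\cdot\na\bar u+\na\bar\mu_i,\qquad
  \Gamma=\frac1{2\eps}\sum_{i,j=1}^nb_{ij}\alpha_i\alpha_j|u_i-u_j|^2.
$$
The equations for $(\bar r,\bar u)$ imply that $\sum_i\bar r_ig_i=0$ and
$(\pa_t+\bar u\cdot\na)\bar\mu_i=-(\pa P_\sigma/\pa r_i)(\bar r)\diver\bar u$. We test the
momentum balance with $\bar u$ and the mass balances with $\bar\mu_i-\frac12|\bar u|^2$, and
we subtract the results from the energy inequality. Adding the identity
$$
  \frac{d}{dt}\int P_\sigma(\bar r)dx
  =\int\big(P_\sigma(\bar r)-\bar r\cdot(\na P_\sigma)(\bar r)\big)\diver\bar u\,dx,
$$
integrated in time, we arrive at
\begin{align*}
  \mathcal H(t)+\int_0^t\int\Gamma\,dxds\le\mathcal H(0)
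  -\int_0^t\int\bigg(&\sum_{i=1}^nr_iw_i\otimes w_i:\na\bar u\\
  &+P_\sigma(r|\bar r)\diver\bar u+\sum_{i=1}^nr_iw_i\cdot g_i\bigg)dxds.
\end{align*}
Let $h$ be the integrand of $\mathcal H$. Then $h\ge\sigma|r-\bar r|^2+H(r|\bar r)$, and the
first term under the integral is bounded by $Ch$. Set $c_0=\frac12\min_{i,t,x}\bar r_i$.

Where $|r-\bar r|\ge c_0$, we have $1+|r|^2\le Ch$, and $P(r)\le Ch$ by \eqref{2.coer}.
Hence, $|P_\sigma(r|\bar r)|\le Ch$ and $r_i|w_i|\le r_i+r_i|w_i|^2\le Ch$. Where
$|r-\bar r|<c_0$, the $r_i$ and $\alpha_i$ are bounded above and away from zero. There,
$|P_\sigma(r|\bar r)|\le Ch$ by Taylor's formula, and $\sum_i\bar r_ig_i=0$ gives
$$
  \bigg|\sum_{i=1}^nr_iw_i\cdot g_i\bigg|
  \le\sum_{i=1}^n|r_i-\bar r_i||w_i||g_i|+\sum_{i=1}^n\bar r_i|u_i-u_1||g_i|
  \le Ch+\Gamma+C\eps.
$$
Thus, $\mathcal H(t)\le\mathcal H(0)+C\int_0^t\mathcal H\,ds+C\eps t$, and Gronwall's lemma
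gives the result.
\end{proof}

\begin{remark}\rm
The separation into lanes in Lemma \ref{lem.lam} is an extreme form of an effect seen in
simulations of two-fluid models, where small-scale clusters reduce the effective drag
\cite{ALSS01}. Theorems \ref{thm.fail} and \ref{thm.conv} show that the energy inequality
limits this effect when separation costs energy, and that it does not do so for the model
with a common pressure alone.
\end{remark}


\end{document}
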